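\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{pro}{Problem}

\title{Asymptotically sharp bounds on the number of\\ discrete chains in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $\delta_1,\dots,\delta_k>0$, a \emph{$k$-chain} is a sequence of $k+1$ distinct points with consecutive distances $\delta_1,\dots,\delta_k$. For $k\equiv0,2\pmod 3$, Frankl and Kupavskii found the largest number of $k$-chains among $n$ points in the plane up to a polylogarithmic factor. We find leading constants. If $k=3t-1$ and the distances are distinct, the maximum is $(n/(t+1))^{t+1}+O(n^t)$, and all but $O(1)$ points of an extremal set lie on $2t$ circles. If the points of the chain come from $k+1$ disjoint $n$-element sets and the distances are chosen optimally, the maximum is asymptotic to $2^{t-1}n^{t+1}$ for $k=3t-1$ and to $2^{t+1}n^{t+1}$ for $k=3t$. We also extend the theorem of Frankl and Kupavskii, without error factors, to a class of trees that contains all caterpillars.
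\end{abstract}

\section{Introduction}

The Erd\H os Unit Distance problem \cite{Er} asks for the largest number $u_2(n)$ of unit distances among $n$ points in the plane. Erd\H os conjectured that $u_2(n)=n^{1+o(1)}$. This was disproved by OpenAI (see \cite{Alon}), and Sawin \cite{Saw} showed that $u_2(n)>n^{1.014}$ for infinitely many $n$. In the other direction, the bound $O(n^{4/3})$ of Spencer, Szemer\'edi and Trotter \cite{SST} was improved in a recent preprint of OpenAI \cite{OAI}: for an absolute constant $\beta<4/3$,
\begin{equation}\label{saving}
u_2(n)=O(n^{\beta}).
\end{equation}

Palsson, Senger and Sheffer \cite{PSS} proposed to count paths instead of edges. Fix a sequence $\bm\delta=(\delta_1,\dots,\delta_k)$ of positive reals. A \emph{$k$-chain} is a tuple $(p_1,\dots,p_{k+1})$ of distinct points with $\|p_i-p_{i+1}\|=\delta_i$ for every $i$. Let $C_k^2(n)$ be the largest number of $k$-chains in a set of $n$ points in the plane. Let $C_k(n,\dots,n)$ be the largest number of $k$-chains in a product $P_1\times\dots\times P_{k+1}$ of planar sets with at most $n$ points each. The two functions have the same order of magnitude. The bounds of \cite{PSS} were improved by Frankl and Kupavskii as follows; see \cite{FW} for a spherical analogue.

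\begin{thm}[Frankl and Kupavskii \cite{FK}]\label{FKthm}
If $k=3t-1$ or $k=3t$, then $C_k^2(n)=\Omega(n^{t+1})$ and $C_k^2(n)=O(n^{t+1}\log^c n)$ for some $c=c(k)$. If $k=3t+1$, then $C_k^2(n)=\Omega(n^tu_2(n))$ and $C_k^2(n)=O(n^{t+\eps}u_2(n))$ for every $\eps>0$.
\end{thm}

Our aim is to go past the order of magnitude. The first result gives an asymptotic formula for $k\equiv2\pmod3$ and almost every $\bm\delta$. Its error term is no larger than the contribution of a bounded number of points.

\begin{thm}\label{one}
Let $k=3t-1$, and suppose that the $2t$ distances $\delta_i$ with $3\nmid i$ are distinct. Then
\[C_k^2(n)=\left(\frac n{t+1}\right)^{t+1}+O(n^t).\]
Moreover, all but $O(1)$ points of any extremal set lie on $2t$ circles.
\end{thm}

For $C_k(n,\dots,n)$ we can treat both residue classes in which the answer does not involve $u_2(n)$.

\begin{thm}\label{many}
Fix $k$ and $\bm\delta$.
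\begin{enumerate}
\item[(a)] If $k=3t-1$, then $C_k(n,\dots,n)=2^{t-1}n^{t+1}+O(n^{t+2/3})$.
\item[(b)] If $k=3t$ and $\delta_{3i}\ne\delta_{3i+1}$ for $0<i<t$, then
\[\left(\tfrac34-o(1)\right)2^{t+1}n^{t+1}\le C_k(n,\dots,n)\le(1+o(1))\,2^{t+1}n^{t+1}.\]
The upper bound is attained if $t=1$, or if $t\ge2$ and
\begin{equation}\label{cond}
\delta_2\le2\delta_1\quad\text{and}\quad\delta_2\le\delta_3<\min\{\delta_4,\delta_5\},
\end{equation}
for example for $\bm\delta=(1,2,\dots,k)$. If the sets $P_i$ are required to be disjoint, the hypothesis $\delta_{3i}\neq\delta_{3i+1}$ is not needed. With neither assumption, the upper bound holds with $(t+1)2^t$ in place of $2^{t+1}$.
\item[(c)] If $k=3t+1$, then $C_k(n,\dots,n)=\Theta(n^tu_2(n))$.
\end{enumerate}
\end{thm}

Thus, for disjoint sets and the best choice of $\bm\delta$, the leading constant is known for every $k\equiv0,2\pmod3$. We use \eqref{saving} only in (b), to see that an error term $O(n^tu_2(n)^{3/4})$ is $o(n^{t+1})$. We do not determine the constant for every $\bm\delta$; the remaining cases are discussed in Section~\ref{secend}.

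Theorem~\ref{many} implies that the factors $\log^cn$ and $n^\eps$ in Theorem~\ref{FKthm} can be dropped, and in this form the theorem extends to many trees. For a tree $T$ with prescribed positive edge lengths, let $C_T(n)$ be the largest number of embeddings of $T$, with distinct vertices and these edge lengths, into a set of $n$ points in the plane. Frankl and Kupavskii \cite[Problem 2]{FK} asked whether $C_T(n)=\Theta(n^mu_2(n)^\ell)$ always holds for some integers $m,\ell$. A \emph{branch vertex} is a vertex of degree at least $3$. A \emph{leg} is a path from a branch vertex to a leaf whose inner vertices have degree $2$.

\begin{thm}\label{trees}
If every branch vertex of $T$ has a leg of length $1$ modulo $3$, then $C_T(n)=\Theta(n^mu_2(n)^\ell)$ for explicit integers $m$ and $\ell$. In particular, this holds for every caterpillar.
\end{thm}

The upper bounds rest on one device. We mark each point with at most one rich circle through it, so that a step from the point to the centre of that circle is forced. The other edges form a graph of small spectral norm. This replaces the decompositions by richness in \cite{FK}, and it loses nothing in the main term. As in \cite{PSS,FK}, we cut chains using the fact that a point has at most two positions once its neighbours are known. The lower bounds refine the circle construction of \cite{PSS}. For (b) we also need two four-bar linkages that move on the same elliptic curve.

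\section{Preliminaries}

We write $S(z,r)$ for the circle with centre $z$ and radius $r$, and $u=u_2(n)$. Implicit constants may depend on $k$, $T$ and the distances. We assume that $n$ is large, so $u\ge n$. Splitting a set into parts of size at most $n/2$ shows that $u_2(Kn)=O(u)$ for fixed $K$. By \cite{SST}, the number of pairs at a given distance between finite planar sets $X$ and $Y$ is
\begin{equation}\label{sst}
O\left(|X|^{2/3}|Y|^{2/3}+|X|+|Y|\right).
\end{equation}

The \emph{norm} of a bipartite graph is the $\ell^2$ operator norm of its biadjacency matrix. By Schur's test, a nonnegative matrix with row sums at most $R$ and column sums at most $R'$ has norm at most $\sqrt{RR'}$. The next proof is a standard passage from edge counts to norms; compare \cite{BL,BN}.

\begin{lem}\label{norm}
Let $G\subseteq X\times Y$ consist of at most $e$ pairs at a given distance, and have maximum degree at most $\Delta$. Then $G$ has norm $O(e^{1/4}+\Delta^{1/2})$.
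\end{lem}

\begin{proof}
Let $f$ and $g$ be nonnegative unit vectors on $X$ and $Y$. Order $X$ so that $f$ decreases. For $a\geq0$, let $X_a$ consist of the points in positions $2^a,\dots,2^{a+1}-1$, and let $f_a=2^{a/2}\max_{X_a}f$. Then $\sum f_a^2\le2$. Define $Y_b$ and $g_b$ in the same way, and put $K_{ab}=2^{-(a+b)/2}|G\cap(X_a\times Y_b)|$. We have
\[\sum_{(p,q)\in G}f(p)g(q)\le\sum_{a,b}K_{ab}f_ag_b.\]
The number of edges in $X_a\times Y_b$ is at most $e$ and at most $\Delta2^{\min\{a,b\}}$. Together with \eqref{sst}, this gives
\[K_{ab}=O\left(\min\{2^{(a+b)/6},\,e2^{-(a+b)/2}\}+\min\{2^{|a-b|/2},\,\Delta2^{-|a-b|/2}\}\right).\]
Summing geometric series, we see that each row and column sum of $K$ is $O(e^{1/4}+\Delta^{1/2})$. Schur's test finishes the proof.
\end{proof}

For trees we need a version of a proposition in \cite{FK} that was suggested by P\'alv\"olgyi.

\begin{lem}\label{local}
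Fix $\eps>0$ and points $p,q$ at distance $\delta>0$. There are sets $X$ and $Y$ of at most $n$ points, within distance $\eps$ of $p$ and $q$ respectively, with $\Omega_\eps(u)$ pairs at distance $\delta$ between them.
\end{lem}

\begin{proof}
Take a set $P$ of $n$ points with $u$ pairs at distance $\delta$, and a grid of squares of side $\eps/4$. For some grid vector $w$, there are $\Omega_\eps(u)$ such pairs that join a square $Q$ to $Q+w$. For each $Q$, translate $P\cap Q$ and $P\cap(Q+w)$ by the vector that takes $Q$ to a fixed square. Perturb these vectors slightly to avoid coincidences. The two unions of translates have diameter less than $\eps$. Finally, move one of their pairs onto $(p,q)$ by an isometry.
\end{proof}

\section{Bounds for chains}

Section~\ref{seclow} contains the constructions. Section~\ref{secmark} sets up the counting, and the subsections after it treat the three residue classes.

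\subsection{Lower bounds}\label{seclow}

The lower bound in Theorem~\ref{many}(c) is part of Theorem~\ref{FKthm}. In all constructions below the sets $P_i$ are disjoint.

\begin{lem}\label{two}
Let $\Gamma=S(z,r)$, $\Gamma'=S(z',r')$ and $g=\|z-z'\|>0$. Suppose that each of $g,r,\delta,r'$ is less than the sum of the other three, and that $(g,\delta)\notin\{(r,r'),(r',r)\}$. Then for every $m$ there are disjoint $m$-element subsets of $\Gamma$ and $\Gamma'$, avoiding any given finite set, with at least $2m-1$ pairs at distance $\delta$ between them.
\end{lem}

\begin{proof}
Consider the bipartite graph of all pairs at distance $\delta$ in $\Gamma\times\Gamma'$. By the last hypothesis, neither circle is a circle of radius $\delta$ centred on the other. So all degrees are at most $2$. Degree $1$ corresponds to a tangency, and occurs at finitely many vertices. The intervals $(|g-r|,g+r)$ and $(|\delta-r'|,\delta+r')$ intersect, so a whole arc of $\Gamma$ consists of vertices of degree $2$.

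Every component is countable. Hence uncountably many components are cycles or two-way infinite paths that avoid both $\Gamma\cap\Gamma'$ and the given finite set. Take whole cycles among them as long as they fit, and complete the two sets with a single path.
\end{proof}

For any $r,\delta,r'$ there is an interval of values of $g$ to which the lemma applies.

\medskip\noindent{\bf The case $k=3t-1$.}
Choose distinct points $z_1,\dots,z_t$ at suitable consecutive distances, and put $P_{3i-1}=\{z_i\}$. For $0<i<t$, Lemma~\ref{two} gives $m$-element sets $P_{3i}\subset S(z_i,\delta_{3i-1})$ and $P_{3i+1}\subset S(z_{i+1},\delta_{3i+1})$ with at least $2m-1$ pairs at distance $\delta_{3i}$. Let $P_1\subset S(z_1,\delta_1)$ and $P_{k+1}\subset S(z_t,\delta_k)$ have $m'$ points each. There are at least $(m')^2(2m-1)^{t-1}$ chains.

The choice $m=m'=n$ gives the lower bound in Theorem~\ref{many}(a). The choice $m=\lfloor(n-t)/(2t+2)\rfloor$, $m'=2m$ uses at most $n$ points in total, and gives
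\begin{equation}\label{lowone}
C_k^2(n)\ge\left(\frac n{t+1}\right)^{t+1}-O(n^t).
\end{equation}

For $k=3t$ we need one set to play its role in Lemma~\ref{two} for two other circles at once. Darboux \cite{Dar} observed that the positions of a four-bar linkage in general form an elliptic curve, on which the foldings act as involutions; see also \cite{Iz2}. We arrange for two linkages to have the same branch points. Couplings of this kind appear in Izmestiev's work on flexible polyhedra \cite{Iz1}.

\begin{lem}\label{three}
Suppose that $\delta_2\le\delta_3<\min\{\delta_4,\delta_5\}$. There are distinct points $z_0,z_1,z_2$ with $\|z_0-z_1\|<\delta_2$ and with the following property. For every $m$ there are disjoint sets
\[Q_0\subset S(z_0,\delta_2),\qquad Q_1\subset S(z_1,\delta_3),\qquad Q_2\subset S(z_2,\delta_5)\]
of size at most $m$, avoiding $z_0,z_1,z_2$, such that $(1-o(1))m$ points of $Q_1$ are at distance $\delta_3$ from two points of $Q_0$ and at distance $\delta_4$ from two points of $Q_2$.
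\end{lem}

\begin{proof}
Scale so that $\delta_3=1$. Put $a=\delta_2\le1$ and $b=\delta_4\delta_5$, and define $\xi\in(0,1)$ by
\[1-\xi^2=\frac{(\delta_4^2-1)(\delta_5^2-1)}{b(a+b)}.\]
Let $z_0=(-\xi a,0)$, $z_1=(0,0)$ and $z_2=(\xi b,0)$. For $p=(X,Y)$ on the unit circle, put $L=\xi X-a(1-\xi^2)/2$. The choice of $\xi$ gives
\begin{equation}\label{same}
\|p-z_0\|^2=1+a^2+2aL,\qquad\|p-z_2\|^2=\delta_4^2+\delta_5^2-2bL.
\end{equation}
Also, $|L|\le\xi+(1-\xi^2)/2<1$. If $D=\|p-z\|^2$, then $S(p,\rho)$ meets $S(z,r)$ in the points
\begin{equation}\label{meet}
z+\frac{(D+r^2-\rho^2)(p-z)\pm\sqrt{4r^2\rho^2-(D-r^2-\rho^2)^2}\,(p-z)^\perp}{2D}.
\end{equation}
By \eqref{same}, the square root is $2a\sqrt{1-L^2}$ for $(z,r,\rho)=(z_0,a,1)$, and $2b\sqrt{1-L^2}$ for $(z,r,\rho)=(z_2,\delta_5,\delta_4)$.

Let $E$ be the smooth projective model of the curve
\[X^2+Y^2=1,\qquad Z^2=1-L^2.\]
The lines $L=\pm1$ meet the complex conic $X^2+Y^2=1$ in four distinct points, and $E$ is a double cover of the conic branched exactly there. So $E$ has genus one. Taking a real point as the origin makes $E(\R)$ an uncountable abelian group.

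Let $\pi_1(X,Y,Z)=p$. Writing $Z$ for $\pm\sqrt{1-L^2}$ in \eqref{meet} defines two more rational maps $\pi_0$ and $\pi_2$, from $E$ to $S(z_0,a)$ and $S(z_2,\delta_5)$. They are not constant, because $z_1\notin S(z_0,a)$ and $\delta_4\ne1$. For $i=0,2$, a general value of $\pi_i$ leaves at most two possibilities for $p$, and then $Z$ is determined. Since $E$ is not rational, all three maps have degree exactly $2$. The fibres of $\pi_i$ are linearly equivalent, and $\pi_i$ is defined over $\R$. Hence there is $c_i\in E(\R)$ such that the fibres of $\pi_i$ are the sets $\{e,c_i-e\}$.

Fix $\eps>0$. The group $H$ generated by $c_0,c_1,c_2$ is abelian, so it contains a nonempty finite set $F$ with $|(F\pm c_i)\setminus F|\le\eps|F|$ for each $i$: take the torsion subgroup times a large box. Let $A$ be a union of sets $(e_j+F)\cup(-e_j-F)$ with $e_j\in E(\R)$, of total size between $2m-2|F|$ and $2m$. As $H$ is countable, we can choose the $e_j$ so that all the sets $\pm(e_j+F)$ are disjoint and avoid any given finite set. We avoid the ramification points of the $\pi_i$, and the preimages of the three centres and of the points common to two of the three circles.

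For each $i$, all but $\eps|A|$ points $e\in A$ satisfy $c_i-e\in A$. Call $e$ \emph{good} if this holds for all three values of $i$. Let $Q_i$ be the set of points whose fibre under $\pi_i$ consists of two points of $A$. Then $|Q_i|\le m$, and at least $(1-7\eps)m-|F|$ points of $Q_1$ have two good preimages. Since $Z\ne0$ on $E(\R)$, each such point has two distinct neighbours in $Q_0$ and two in $Q_2$. It remains to let $\eps$ tend to $0$ slowly.
\end{proof}

\noindent{\bf The case $k=3t$.}
We use distinct centres $z_0,\dots,z_t$ with
\begin{equation}\label{gap}
0<\delta_2-\|z_0-z_1\|<2\min\{\delta_1,\delta_3\},
\end{equation}
and apply Lemmas~\ref{two} and~\ref{three} with $m=n-1$. Put $P_2=P_2'\cup\{z_0\}$, $P_3=P_3'\cup\{z_1\}$ and $P_{3i}=\{z_i\}$ for $i\ge2$. The remaining sets are as follows.
\begin{itemize}
\item $P_1\subset S(z_0,\delta_1)$ and $P_2'\subset S(z_1,\delta_2)$ span $(2-o(1))n$ pairs at distance $\delta_1$. Lemma~\ref{two} applies here by \eqref{gap}.
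\item For $0<i<t$, the sets $P_{3i+1}\subset S(z_i,\delta_{3i})$ and $P_{3i+2}\subset S(z_{i+1},\delta_{3i+2})$ span $(2-o(1))n$ pairs at distance $\delta_{3i+1}$.
\item $P_{k+1}\subset S(z_t,\delta_k)$ has $m$ points, and $P_3'\subset S(z_0,\delta_2)$ has at most $m$ points.
\end{itemize}
There are $(2^t-o(1))n^{t+1}$ chains with $p_2\in P_2'$ and $p_3=z_1$. We now specify $P_3'$, $P_4$ and $P_5$ so as to get many further chains, with $p_2=z_0$ and $p_3\in P_3'$. The other sets are chosen afterwards by Lemma~\ref{two}.

If $t=1$, choose $P_3'$ and $P_4$ by Lemma~\ref{two}, which applies by \eqref{gap}. This gives $(2-o(1))n^2$ further chains.

If $t\ge2$, there are $(2^{t-2}-o(1))n^tN$ further chains, where $N$ is the number of triples in $P_3'\times P_4\times P_5$ with consecutive distances $\delta_3,\delta_4$. Under \eqref{cond}, take $(P_3',P_4,P_5)=(Q_0,Q_1,Q_2)$ from Lemma~\ref{three}. Then \eqref{gap} holds and $N=(4-o(1))n$, so the total is $(2^{t+1}-o(1))n^{t+1}$.

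For arbitrary $\bm\delta$, first choose $z_1,z_2,P_4,P_5$ by Lemma~\ref{two}. Pick $z_0\in S(z_1,\delta_2)$ outside the lines that join $z_1$ to the other chosen points. Then $S(z_0,\delta_2)$ crosses each circle $S(p,\delta_3)$, $p\in P_4$, transversally at $z_1$. Move $z_0$ slightly towards $z_1$, so that \eqref{gap} holds. The crossings persist near $z_1$, and we let $P_3'$ consist of them. Now $N\ge(2-o(1))n$, and the total is at least $(3\cdot2^{t-1}-o(1))n^{t+1}$.

\subsection{Markings}\label{secmark}

Fix sets $P_1,\dots,P_{k+1}$ of at most $n$ points. A \emph{marking} assigns, for each $i$, to some of the points $p\in P_i$ a circle $\sigma_i(p)$ through $p$. An \emph{edge} is a pair $(p,q)\in P_i\times P_{i+1}$ at distance $\delta_i$. It is
\begin{itemize}
\item \emph{forward} if $\sigma_i(p)=S(q,\delta_i)$;
\item \emph{backward} if $\sigma_{i+1}(q)=S(p,\delta_i)$;
\item \emph{neutral} if it is neither forward nor backward.
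\end{itemize}
An edge may be both forward and backward. Edge number $i$ of a chain is $(p_i,p_{i+1})$.

\begin{obs}\label{basic}
The following hold in every chain.
\begin{enumerate}
\item[(i)] The points $p_i$ and $p_{i+2}$ determine $p_{i+1}$ up to two choices.
\item[(ii)] A forward edge is determined by its first point, and a backward edge by its second point. So if edge $i$ is forward, or if edge $i+2$ is backward, then in each case $p_i$ and $p_{i+3}$ determine $(p_{i+1},p_{i+2})$ up to two choices.
\item[(iii)] A backward edge is never directly followed by a forward edge.
\end{enumerate}
\end{obs}

Both (i) and (iii) hold because $p_i\ne p_{i+2}$.

A marking has \emph{width} $\lambda\ge1$ if, for every $i$, the graph of neutral edges in $P_i\times P_{i+1}$ has norm at most $\lambda$. Each of these graphs then has maximum degree at most $\lambda^2$ and at most $\lambda n$ edges.

\begin{lem}\label{mark}
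\begin{enumerate}
\item[(i)] There is a marking of width $O(u^{1/4})$ in which $\sigma_i$ depends only on the set $P_i$.
\item[(ii)] Suppose that all $P_i$ equal $P$, and all but $s$ points of $P$ lie on $2t$ given circles. Then there is a marking of width $O(1+s^{1/3})$, with all $\sigma_i$ equal, in which every point on the given circles is marked with one of them.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Call a circle \emph{rich} if it contains more than $2\sqrt n$ points of $P_i$. Any $m=\lceil\sqrt n\rceil$ rich circles would cover more than $2m\sqrt n-m(m-1)>n$ points. So there are fewer than $\sqrt n$ of them. Mark each point that lies on a rich circle with one such circle. Then every circle $S$ contains at most $2\sqrt n$ points of $P_i$ that are not marked with $S$: if $S$ is rich, these points lie on other rich circles. Hence the neutral graphs have maximum degree at most $2\sqrt n$. They have $O(u)$ edges, and Lemma~\ref{norm} applies.

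(ii) Mark the points on the given circles as required. Mark the set $Q$ of the remaining points as in (i), with $s$ in place of $n$. Among the points on a circle $S$ that are not marked with $S$, at most $2\sqrt s$ belong to $Q$ and at most $4t$ belong to $P\setminus Q$. Split each neutral graph into four blocks accordingly. The block in $Q\times Q$ has norm $O(s^{1/3})$ by Lemma~\ref{norm} and \eqref{sst}. The other blocks have norm $O(1+s^{1/4})$ by Schur's test.
\end{proof}

Fix a marking of width $\lambda=O(n^{1/3})$. Let $\mu\ge1$ be such that there are $O(\mu n)$ neutral edges and
\begin{equation}\label{mu}
\mu=O(\lambda),\qquad\lambda^4=O(\mu n).
\end{equation}
We can always take $\mu=\lambda$, and we do so except in Section~\ref{secone}. For integers $h\ge0$ put
\[\phi(3h)=n^h,\qquad\phi(3h+1)=n^h\mu,\qquad\phi(3h+2)=n^h\lambda^2.\]
For $j\ge1$, put $\psi(j)=\phi(j)$ if $3\nmid j$, and $\psi(j)=\phi(j)\lambda^3/n$ if $3\mid j$. Then $\psi=O(\phi)$, and
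\begin{equation}\label{mult}
\psi(i)\phi(j)=O(\psi(i+j))\qquad\text{for }i\ge1,\ j\ge0.
\end{equation}
Indeed, if $3$ divides $i$ or $j$, this follows from $\lambda^3=O(n)$. The other cases amount to $\mu^2=O(\lambda^2)$, $\mu\lambda^2=O(\lambda^3)$ and $\lambda^4=O(\mu n)$.

A \emph{subchain} of length $j$ is a chain, with the corresponding distances, in the product of $j+1$ consecutive sets $P_i$. It is \emph{left-open} if its first edge is not forward, and \emph{right-open} if its last edge is not backward. Subchains of length $0$ count as both.

\begin{lem}\label{count}
The number of right-open subchains of length $j$ is $O(n\phi(j))$, and the same holds for left-open subchains. For $j\ge1$, only $O(n\psi(j))$ subchains of length $j$ are both left-open and right-open.
\end{lem}

\begin{proof}
We first note that, for $i\ge1$, there are $O(n\psi(i))$ subchains of length $i$ with all edges neutral. For $i=1$ this is the assumption on $\mu$. For $i\ge2$ the width gives the bound $n\lambda^i$. This is $O(n\psi(i))$ by \eqref{mult}, since $\psi(2)=\lambda^2$ and $\psi(3)=\lambda^3$.

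We use induction on $j$, the case $j=0$ being trivial. By symmetry, it suffices to consider right-open subchains $(q_0,\dots,q_j)$. Those with all edges neutral have just been counted. For the others, let $(q_i,q_{i+1})$ be the first edge that is not neutral.

\medskip\noindent{\bf Case 1: $(q_i,q_{i+1})$ is forward.}
Given $(q_0,\dots,q_i)$, the point $q_{i+1}$ is determined. We claim that there are $O(\phi(j-i))$ continuations. For $j-i=1$ this holds because $\mu\ge1$. For $j-i=2$ the last edge is forward or neutral, which leaves at most $1+\lambda^2$ choices. For $j-i\ge3$ the subchain $(q_{i+3},\dots,q_j)$ is right-open, so by induction it has $O(n\phi(j-i-3))=O(\phi(j-i))$ choices. After that, $q_{i+2}$ has at most two choices.

If $i\ge1$, the total is $O(n\psi(i)\phi(j-i))=O(n\psi(j))$. If $i=0$, the total is $O(n\phi(j))$, and these subchains are not left-open.

\medskip\noindent{\bf Case 2: $(q_i,q_{i+1})$ is backward.}
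This is not the last edge. By Observation~\ref{basic}(iii), the subchain $(q_{i+1},\dots,q_j)$ is both left-open and right-open, so it has $O(n\psi(j-i-1))$ choices. It determines $q_i$. We claim that it has $O(\phi(i+1))$ extensions to the left. For $i=0$ there is at most one, and for $i=1$ at most $\lambda^2$. For $i\ge2$ there are $O(n\phi(i-2))=O(\phi(i+1))$ choices for the neutral subchain $(q_0,\dots,q_{i-2})$, and then at most two for $q_{i-1}$. By \eqref{mult}, the total is $O(n\psi(j))$.
\end{proof}

\subsection{Upper bound for the $k\equiv2$ (mod $3$) case}

Let $k=3t-1$. Call a chain \emph{regular} if its edges $1,4,\dots,3t-2$ are forward and its edges $2,5,\dots,3t-1$ are backward.

Suppose that $3j+1$ is the first edge in the former list that is not forward. Then $(p_{3j+1},\dots,p_{k+1})$ is left-open, and by Lemma~\ref{count} it has $O(n^{t-j}\lambda^2)$ choices. By Observation~\ref{basic}(ii), the rest of the chain has at most $(2n)^j$ choices. The latter list is symmetric. Thus
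\begin{equation}\label{irr}
\text{the number of chains that are not regular is }O(n^t\lambda^2).
\end{equation}
By the same observation, for each $1\le j\le t$, a regular chain is determined up to $2^{t-1}$ choices by the $t+1$ points
\begin{equation}\label{anchors}
p_1,p_4,\dots,p_{3j-2}\quad\text{and}\quad p_{3j},p_{3j+3},\dots,p_{3t}.
\end{equation}
With the marking from Lemma~\ref{mark}(i), we get at most $2^{t-1}n^{t+1}+O(n^tu^{1/2})$ chains. This proves Theorem~\ref{many}(a).

\begin{proof}[Proof of Theorem~\ref{one}]
Let $P$ be an extremal set of $n$ points, and put $P_i=P$ for all $i$. We first use the marking from Lemma~\ref{mark}(i). For $3\nmid i$, let $x_i(z)$ be the number of points marked with $S(z,\delta_i)$, and let $x_i=\sum_zx_i(z)$. These radii are distinct, so $\sum_i x_i\le n$.

In a regular chain, $p_{3i-2}$ and $p_{3i}$ are marked with the circles of radii $\delta_{3i-2}$ and $\delta_{3i-1}$ about $p_{3i-1}$. By \eqref{anchors}, the number $R$ of regular chains satisfies, for every $j$,
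\begin{equation}\label{Rj}
R\le2^{t-1}\Big(\prod_{i<j}x_{3i-2}\Big)\Big(\sum_zx_{3j-2}(z)x_{3j-1}(z)\Big)\Big(\prod_{i>j}x_{3i-1}\Big).
\end{equation}
The middle factor is at most $x_{3j-2}x_{3j-1}$. Take the geometric mean of the bounds for $j=1$ and $j=t$, and apply the AM--GM inequality twice:
\begin{equation}\label{amgm}
R\le x_1x_k\prod_{i=1}^{t-1}2\sqrt{x_{3i-1}x_{3i+1}}\le\left(\frac{\sum_i x_i}{t+1}\right)^{t+1}.
\end{equation}

By \eqref{lowone} and \eqref{irr}, we have $R\sim(n/(t+1))^{t+1}$. On the simplex $\sum_i x_i\le n$, the middle expression in \eqref{amgm} has a unique maximum. Therefore $x_1\sim x_k\sim n/(t+1)$, and every other $x_i$ is asymptotic to $n/(2t+2)$. Substituting into \eqref{Rj}, we get
\[\sum_zx_{3j-2}(z)x_{3j-1}(z)\sim x_{3j-2}x_{3j-1}\qquad\text{for every }j.\]
This forces a single centre $z_j$ with $x_{3j-2}(z_j)\sim x_{3j-2}$ and $x_{3j-1}(z_j)\sim x_{3j-1}$. So the number $s$ of points of $P$ outside the $2t$ circles $S(z_j,\delta_{3j-2})$, $S(z_j,\delta_{3j-1})$ is $o(n)$.

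Now count again, with the marking that Lemma~\ref{mark}(ii) gives for these circles. By \eqref{irr}, only $O((1+s^{2/3})n^t)$ chains are not regular. If a regular chain has $p_{3j-1}=z_j$ for all $j$, then its other points lie on the $2t$ circles. The proof of \eqref{amgm}, with only these points counted in the $x_i$, bounds the number of such chains by $((n-s)/(t+1))^{t+1}$.

Suppose that a regular chain has $p_{3j-1}\ne z_j$ for some $j$. As the radii are distinct, the marks of $p_{3j-2}$ and $p_{3j}$ are not among the $2t$ circles. So both points are among the $s$ exceptional ones, and by \eqref{anchors} there are $O(s^2n^{t-1})$ such chains. Altogether,
\[C_k^2(n)\le\frac{n^{t+1}-sn^t}{(t+1)^{t+1}}+O\left(\Big(1+s^{2/3}+\frac{s^2}n\Big)n^t\right).\]
Since $s=o(n)$, comparison with \eqref{lowone} gives $s=O(1)$. Both assertions follow.
\end{proof}

\subsection{Upper bound for the $k\equiv0$ (mod $3$) case}

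Let $k=3t$, and use the marking from Lemma~\ref{mark}(i). For $0\le j\le t$, say that a chain has \emph{type $j$} if its edges $1,4,\dots,3j-2$ are forward and its edges $3j+3,3j+6,\dots,3t$ are backward.

Consider a chain that has no type. Let $j$ be the largest index for which the first condition holds, and $j'$ the smallest index for which the second one holds. Then $j<j'$, and $(p_{3j+1},\dots,p_{3j'+1})$ is both left-open and right-open. By Lemma~\ref{count} it has $O(n^{j'-j}\lambda^3)$ choices. The rest of the chain has at most $(2n)^{t-j'+j}$ choices. So the number of chains without a type is $O(n^tu^{3/4})$, which is $o(n^{t+1})$ by \eqref{saving}.

By Observation~\ref{basic}(ii), each of the at most $n^{t+1}$ tuples $(p_1,p_4,\dots,p_{3t+1})$ extends to at most $2^t$ chains of a given type. This gives the constant $(t+1)2^t$ in general.

Suppose that one tuple extends to chains of types $j$ and $j'\ge j+2$, and put $i=j+1$. Edge $3i$ of the first chain is backward, and edge $3i+1$ of the second chain is forward. Looking at the mark of $p_{3i+1}$, we see that $\delta_{3i}=\delta_{3i+1}$ and that its centre lies in $P_{3i}\cap P_{3i+2}$. Under either assumption in Theorem~\ref{many}(b), this is impossible. Hence each tuple admits at most two types, and at most $2^{t+1}n^{t+1}$ chains have a type. This proves Theorem~\ref{many}(b).

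\subsection{Upper bound for the $k\equiv1$ (mod $3$) case}\label{secone}

Let $k=3t+1$. Use the marking from Lemma~\ref{mark}(i), with $\lambda$ a constant multiple of $u^{1/4}$, and put $\mu=u/n$. Then \eqref{mu} holds, because $u=O(n^{4/3})$. Let $j\le t$ be the largest index such that edges $1,4,\dots,3j-2$ are forward. The subchain $(p_{3j+1},\dots,p_{k+1})$ is a single edge or is left-open. In both cases it has $O(n^{t-j}u)$ choices. The rest of the chain has at most $(2n)^j$ choices. This proves Theorem~\ref{many}(c).

\section{Bounds for trees}

For $\ell\ge1$ put
\[M(\ell)=\begin{cases}n^{\lfloor\ell/3\rfloor}&\text{if }\ell\equiv0,1\pmod3,\\ n^{\lfloor\ell/3\rfloor}\cdot u/n&\text{if }\ell\equiv2\pmod3.\end{cases}\]
Theorems~\ref{FKthm} and~\ref{many} give $C_k^2(n)=\Theta(M(k+4))$ for all $k\ge0$. So we may assume that $T$ is not a path.

The branch vertices cut $T$ into \emph{segments}. Each segment is a leg or joins two branch vertices, and in the latter case we call it \emph{short} if it has length $2$. The \emph{weight} $w(S)$ of a segment $S$ of length $\ell$ is $M(\ell+2)$ if $S$ is a leg, $1$ if $S$ is short, and $M(\ell)$ otherwise.

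For each branch vertex, fix one leg of length $1$ modulo $3$ and call it the \emph{tail} of the vertex. A branch vertex is \emph{loose} if all its other segments are short. Let $\alpha$ be the largest number of loose vertices no two of which are joined by a segment. Theorem~\ref{trees} follows from the next statement.

\begin{thm}\label{formula}
If every branch vertex of $T$ has a tail, then $C_T(n)=\Theta\big((u/n)^\alpha\prod_Sw(S)\big)$, where the product is over all segments.
\end{thm}

\subsection{Lower bound}

Extend every leg by two auxiliary edges. Fix an embedding of the extended tree with distinct vertices and no two adjacent edges collinear. Every vertex will move in a small neighbourhood of its position, and these neighbourhoods are disjoint. When the two neighbours of a vertex of degree $2$ move slightly, the vertex can \emph{follow} them, since it is a transversal intersection of two circles.

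A path of length $3$, $4$ or $5$ with fixed ends has, respectively, $n$, $n$ or $\Omega(u)$ realisations that use $O(n)$ points in total. For length $3$, move one inner vertex along its circle. For length $4$, move the middle vertex. For length $5$, choose the middle edge by Lemma~\ref{local}. In each case the other inner vertices follow. A path of length $\ell\ge3$ with fixed ends can be cut, by fixing further vertices, into pieces of length $3$ and at most one piece of length $4$ or $5$. So it has $\Omega(M(\ell))$ realisations.

Let $I$ be a set of $\alpha$ loose vertices as in the definition of $\alpha$. Fix the ends of all extended segments, except for the vertices in $I$. A segment $S$ with both ends fixed then has $\Omega(w(S))$ realisations; if it has length at most $2$, we leave it in place.

For $v\in I$, the extended tail of $v$ has length $3h$ for some $h\ge1$. Together with one short segment at $v$, it forms a path of length $3h+2$ with fixed ends. Cut this path so that the piece of length $5$ contains the short segment, and let the middle vertices of the other short segments at $v$ follow. This gives $\Omega(M(3h)\,u/n)$ realisations, and $M(3h)$ is the weight of the tail.

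All these choices are independent, and they use $O(n)$ points. Forgetting the auxiliary edges loses at most a factor of $2$ for each leg. The lower bound follows after dividing $n$ by a constant.

\subsection{Upper bound}

Consider the $\ell$-chains in an $n$-point set in which $e\in\{0,1,2\}$ ends are free and the other ends are prescribed. Their number is
\begin{equation}\label{pinned}
O(M(\ell+2e)),
\end{equation}
and it is $O(1)$ if $e=0$ and $\ell\le2$. Indeed, the case $e=2$ is Theorem~\ref{many}. The cases $e=0$, $\ell\le2$ and $e=\ell=1$ are trivial. In all other cases, delete a prescribed end and its neighbour. This costs a factor of $2$ and replaces $(\ell,e)$ by $(\ell-2,e+1)$.

We embed $T$ in steps, always placing a branch vertex together with its tail. To \emph{process} a segment $S$ that is not a tail means to place the path formed by $S$ and the tails of those of its branch vertices that are not yet placed. If a tail has length $\ell_0$, then $3\mid\ell_0+2$, and so $M(\ell+\ell_0+2)=M(\ell)M(\ell_0+2)$ for every $\ell$. By \eqref{pinned}, the number of ways to process $S$ is therefore at most a constant times the product of the weights of $S$ and these tails. The only exception is an extra factor $M(2)=u/n$, which occurs when $S$ is short and has an end that is not yet placed.

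First process all segments that are neither tails nor short. This places exactly the branch vertices that are not loose, with no extra factor. The loose vertices and the short segments between them form a forest. Process the segments of a maximum matching of this forest, with one extra factor $u/n$ each. Next, place each unmatched loose vertex with its tail, in $O(M(\ell_0+4))=O(M(\ell_0+2)\,u/n)$ ways. The remaining short segments have $O(1)$ choices.

The number of extra factors is the number of loose vertices minus the size of the matching. By K\H onig's theorem this equals $\alpha$. This proves Theorem~\ref{formula}.

\section{Concluding remarks}\label{secend}

Theorem~\ref{one} fails without a hypothesis on $\bm\delta$, since a circle can then be used at several places of a chain. For $\bm\delta=(1,\dots,1)$ our arguments give
\[C_3^2(n)\sim4n^2\qquad\text{and}\qquad C_5^2(n)\sim n^3/2.\]
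For $k=3$ the upper bound is Theorem~\ref{many}(b), and it is attained by the centre of a unit circle together with inscribed regular hexagons. For $k=5$, let $x(z)$ be the number of points marked with $S(z,1)$. The number of regular chains is at most
\[\sum_{z\ne z'}x(z)x(z')\cdot2\min\{x(z),x(z')\}\le2\sum_zx(z)^2(n-x(z))\le\frac{n^3}2.\]
This is attained asymptotically by two sets from Lemma~\ref{two} together with the two centres.

For longer chains with repeated distances, and for $k\equiv0\pmod3$ in general, we have not found the leading constant of $C_k^2(n)$. One has to understand how well a set on one circle can be linked to several other circles at once. The same difficulty accounts for the factor $3/4$ in Theorem~\ref{many}(b).

\begin{pro}
Let $k=3t-1$ or $k=3t$, and let $\bm\delta=(1,\dots,1)$. Does $C_k^2(n)/n^{t+1}$ always converge?
\end{pro}

\begin{pro}
Is there a sequence of distinct distances for which $C_6(n,\dots,n)\le(8-c)n^3$ for some $c>0$ and all large $n$?
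\end{pro}

Finally, Theorem~\ref{trees} does not cover the tree with three legs of length $2$. Whether it satisfies $C_T(n)=\Theta(n^3)$, as asked in \cite[Problem 3]{FK}, is left open.

\end{document}
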